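# On the global synchronization of a nodal observer for gas networks with quadratic friction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gas transport in a network of pipes can be described by semilinear hyperbolic systems with quadratic friction that are coupled at the nodes. Gugat, Giesselmann and Kunkel proved exponential decay of the error of a nodal observer for this model. Their result holds for small data on a finite time interval, provided that every pipe ends at a dissipative node. We treat bounded data of any size on an infinite time interval. On every connected network, one dissipative node and the physical coupling at the other junctions give an error of order at most $1/t$. The error decays exponentially if every cycle, and every path between two boundary nodes, contains a dissipative node or a pipe with recurrent flow. The same holds in $H^1$, with no restriction on the pipe lengths. For stationary flows we prove a dichotomy: the worst-case error decays either exponentially or exactly like $1/t$, and an explicit criterion decides which case occurs.

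**Keywords:** gas network, nodal observer, quadratic friction, large data, observability inequality, sensor placement

**MSC:** 35L50, 35R02, 93B53, 93D23

## Introduction

We study the reconstruction of the state of a gas network from measurements at some of its nodes. We use the semilinear model and the observer of Gugat, Giesselmann and Kunkel [9]. The observer has a parameter $\mu^v\in[-1,1]$ at each node $v$. We call $v$ *dissipative* if $|\mu^v|<1$.

The main theorem of [9] gives exponential decay of the $L^2$-error if every pipe ends at a dissipative node. It is stated on a finite time interval, for data so small that both systems have solutions with a prescribed velocity bound. The smallness threshold provided there shrinks as the interval grows, and the decay rate is exponentially small in the velocity bound. Decay in $H^1$ further requires a Lipschitz continuous state and a condition on the pipe lengths and friction coefficients.

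In this paper we show that the flow stays bounded for all times, for all bounded data. We characterize the parameters $\mu^v$ for which the observer always converges, and show that its error is then $O(1/t)$. Exponential decay can only be obstructed by cycles, and by paths between boundary nodes, that avoid the dissipative nodes. Even these are harmless if the gas keeps moving in one of their pipes, since friction then damps the error linearly. Our decay rate is inversely proportional to the maximal velocity, which is the optimal order. We also determine exactly on which networks the observer converges exponentially along every flow.

Sensor placement has been studied for linear models. Giesselmann and Kunkel [7] consider zero or linear friction with measurements at all boundary nodes. They prove exponential synchronization on trees, and on general graphs once each cycle has a measurement point. Without friction, they exhibit an error that circulates on an unobserved cycle and never decays. For the linear wave equation, our condition on cycles and paths corresponds to the graph geometric control condition of Ammari, Duca, Joly and Le Balc'h [1]; see also [2, 3]. From these works we take the edge-by-edge propagation of observations and the use of quasimodes. Exponential convergence to stationary states is proved in [4, 5] for friction laws whose derivative has a positive lower bound, which excludes quadratic friction. Observers for other gas models are analysed in [6, 8].

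The rate $1/t$ for quadratically damped waves that approach rest in a domain is classical [11], and our use of difference inequalities follows Nakao [12]. The absorption of concentrated waves by superlinear damping goes back to Rauch and Reed [14]. What is new here is the analysis of the nonlinear network problem along large, time-dependent flows. It rests on a pointwise bound that does not deteriorate under repeated passage through junctions, and on an observability inequality that needs no pointwise bound for the error.

Section 1 recalls the model, and Section 2 discusses the node conditions. Section 3 proves global well-posedness. The observability inequalities are derived in Section 4 and used in Section 5 to bound the state for all times. The main result, Theorem 4, is in Section 6. Section 7 treats its optimality.

## 1. The semilinear model and the observer system

Let $G=(V,E)$ be a finite connected graph without loops. Parallel edges are allowed. The edge $e$ is a pipe $[0,L^e]$ with diameter $D^e>0$ and friction coefficient $\theta^e=4\nu^e>0$. The sound speed is $c>0$. Let $E_0(v)$ be the set of edges incident to $v$, and let $x^e(v)\in\{0,L^e\}$ be the end of $e$ at $v$. A node is a boundary node if $|E_0(v)|=1$ and an interior node otherwise. Put
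$$\tau=\min_e L^e/c,\qquad T_0=\max_e L^e/c,\qquad T_*=(2|E|+3)T_0 .$$

For a state $Z=(Z^e_+,Z^e_-)_{e\in E}$ in Riemann invariants, define
$$p_Z=\tfrac12(Z_++Z_-),\qquad w_Z=\tfrac12(Z_+-Z_-).$$
Here $w_Z$ is the velocity and $p_Z$ is an increasing function of the pressure. We write
$$\int_G f=\sum_{e}(D^e)^2\int_0^{L^e}f^e\,dx,\qquad \|Z\|^2=\int_G \big(|Z_+|^2+|Z_-|^2\big).$$
Sobolev spaces on $G$ are taken pipe by pipe.

The vectors $Z^v_{in},Z^v_{out}\in\mathbb R^{E_0(v)}$ collect the traces at $v$. The component $Z^e_+$ is incoming at $x=L^e$ and outgoing at $x=0$. For $Z^e_-$ it is the other way round. For $\xi\in\mathbb R^{E_0(v)}$ let
$$|\xi|_v^2=\sum_{e\in E_0(v)}(D^e)^2|\xi^e|^2,\qquad (\Omega_v\xi)^e=-\xi^e+2\,\frac{\sum_{f\in E_0(v)}(D^f)^2\xi^f}{\sum_{f\in E_0(v)}(D^f)^2}.$$
The map $\Omega_v$ is the reflection, orthogonal for $|\cdot|_v$, in the line of constant vectors. It is the identity at a boundary node. We have
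$$|\Omega_v\xi|_v=|\xi|_v,\qquad \max_e|(\Omega_v\xi)^e|\le 3\max_e|\xi^e|. \tag{1}$$

Let $g(s)=|s|s$. The original system of [9] is
$$\mathbf{(S)}\quad\begin{cases}\partial_tS_\pm\pm c\,\partial_xS_\pm=\mp\theta g(w_S),\qquad S(0)=y,\\ S^v_{out}=\Omega_vS^v_{in}\quad\text{at interior nodes},\\ S^v_{out}=\mu^vS^v_{in}+(1-\mu^v)u^v(t)\quad\text{at boundary nodes}.\end{cases}$$
The observer is
$$\mathbf{(R)}\quad\begin{cases}\partial_tR_\pm\pm c\,\partial_xR_\pm=\mp\theta g(w_R),\qquad R(0)=z,\\ R^v_{out}=S^v_{out}+\mu^v\Omega_v(R^v_{in}-S^v_{in})\quad\text{at all nodes}.\end{cases}$$
At an interior node with $\mu^v=1$, the observer has the physical coupling and uses no measurement.

The function $\Gamma(r,s)=2\int_0^1|\lambda r+(1-\lambda)s|\,d\lambda$ satisfies $g(r)-g(s)=\Gamma(r,s)(r-s)$. It equals $|r|+|s|$ if $rs\ge0$, and $(r^2+s^2)/(|r|+|s|)$ otherwise. These formulas and the definition give
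$$\tfrac12(|r|+|s|)\le\Gamma(r,s)\le|r|+|s|,\qquad |\Gamma(r,s)-\Gamma(r',s')|\le|r-r'|+|s-s'|. \tag{2}$$
With $a=\theta\,\Gamma(w_R,w_S)$, the error $\delta=R-S$ solves
$$\mathbf{(Diff)}\qquad \partial_t\delta_\pm\pm c\,\partial_x\delta_\pm=\mp a\,w_\delta,\qquad \delta^v_{out}=\mu^v\Omega_v\delta^v_{in},\qquad \delta(0)=z-y.$$
By (2),
$$\tfrac{\theta}{2}\max\{|w_S|,|w_\delta|\}\le a\le\theta\,(2|w_S|+|w_\delta|). \tag{3}$$

The letters $C$ and $\kappa$ denote positive constants that depend only on the network, that is, on $G$, $c$ and the numbers $L^e,D^e,\theta^e,\mu^v$. Further dependences are shown by subscripts.

## 2. The node conditions and blind paths

Let $V_d$ be the set of dissipative nodes. At the other nodes, the conditions on pressure and velocity decouple.

**Lemma 1.** *Let $v\notin V_d$ and write $\xi_{in}=p+J$, $\xi_{out}=p-J$. For $\mu^v=1$, the equation $\xi_{out}=\mu^v\Omega_v\xi_{in}$ holds if and only if all $p^e$ are equal and $\sum_e(D^e)^2J^e=0$. For $\mu^v=-1$ the same is true with $p$ and $J$ exchanged.*

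*In particular, if $v$ is an interior node, then each $p^e$ is a fixed linear combination of the $p^f$ with $f\ne e$, and likewise for $J^e$.*

**Proof.** The reflection $\Omega_v$ maps $p+J$ to $p-J$ exactly when $p$ lies on its axis and $J$ is orthogonal to the axis. Replacing $\xi_{out}$ by $-\xi_{out}$ exchanges $p$ and $J$. ∎

For the traces of a state $Z$ we have $p^e=p^e_Z$ and $J^e=\pm w^e_Z$.

A **blind path** is a cycle, or a path joining two distinct boundary nodes, that contains no dissipative node. Cycles and paths are simple, and two parallel edges form a cycle.

The following condition excludes errors with zero velocity and constant pressure on each pipe. For $k\in\mathbb R^E$ write $k_v=(k^e)_{e\in E_0(v)}$.

> **(N)** If $k\in\mathbb R^E$ and $k_v=\mu^v\Omega_vk_v$ for all $v\in V$, then $k=0$.

**Lemma 2.**

*(a) Let $\emptyset\ne U\subset E$. Suppose that no edge of $U$ ends in $V_d$, and that no interior node meets exactly one edge of $U$. Then $U$ contains a blind path.*

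*(b) Condition (N) holds if there is no blind path. It also holds if $\mu^v>-1$ at all interior nodes and $\mu^v\neq1$ for at least one node.*

**Proof.** (a) If $U$ contains no cycle, it is a forest and contains a path between two of its leaves. By assumption these leaves are boundary nodes.

(b) Let $k$ solve the equations in (N). By (1), $k_v=0$ for $v\in V_d$. By Lemma 1, no interior node meets exactly one edge of the support of $k$. So the first claim follows from (a).

In the second case, $k_v$ is a constant vector where $\mu^v=1$, and $k_v=0$ at all other nodes. Since $G$ is connected, $k=0$. ∎

## 3. A global well-posedness result

On an interval $I=[t_0,t_1]$ consider the linear system
$$\mathbf{(L)}\qquad \partial_tZ_\pm\pm c\,\partial_xZ_\pm=f_\pm,\qquad Z^v_{out}=\mu^v\Omega_vZ^v_{in}+b^v(t).$$
As in [9], solutions are defined along characteristics. The function $Z_\pm$ is absolutely continuous with derivative $f_\pm$ along almost every line $x\mp ct=\text{const}$, and the node conditions hold for almost every $t$. Thus $Z_\pm$ has a trace on every line transversal to its own characteristics.

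If $|I|\le\tau$, the incoming traces are obtained by integration from the initial line. They determine the outgoing traces and then $Z$. Iteration and Minkowski's inequality give a unique solution on any interval. For $|I|\le T$ and $q\in\{1,2,\infty\}$ it satisfies
$$\sup_{t\in I}\|Z(t)\|_{L^q}+\|Z_{in}\|_{L^q(I)}\le C_T\Big(\|Z(t_0)\|_{L^q}+\int_I\|f(t)\|_{L^q}\,dt+\|b\|_{L^q(I)}\Big). \tag{4}$$

Let $\psi:G\to I$ be continuous and piecewise affine, with slopes in $\{0,\pm1/c\}$. We integrate $(\partial_t\pm c\partial_x)Z_\pm^2=2f_\pm Z_\pm$ along the characteristics in the region $t_0<t<\psi(x)$. This gives
$$\begin{aligned}\int_G\big[(1-c\psi')Z_+^2+(1+c\psi')Z_-^2\big]_{t=\psi(x)}={}&\|Z(t_0)\|^2+2\int_G\int_{t_0}^{\psi(x)}(f_+Z_++f_-Z_-)\,dt\\&+c\sum_v\int_{t_0}^{\psi(v)}\big(|Z^v_{out}|_v^2-|Z^v_{in}|_v^2\big)\,dt.\end{aligned} \tag{5}$$
For constant $\psi$ this is the energy identity. If $f_\pm=\mp F$, then $2(f_+Z_++f_-Z_-)=-4Fw_Z$.

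Now let $f_\pm=\mp\alpha w_Z+\tilde f_\pm$ with $0\le\alpha\le\bar\alpha$. By Picard iteration and Gronwall's lemma this system is also uniquely solvable. Estimate (4) holds with $\tilde f$ in place of $f$ and with a constant $C_{T,\bar\alpha}$. Moreover,
$$\|Z(t)\|\le\|Z(t_0)\|+\int_{t_0}^t\|\tilde f(s)\|\,ds+C_{T,\bar\alpha}\|b\|_{L^2(I)}. \tag{6}$$
For $b=0$ this follows from the energy identity, and the general case follows by superposition.

We write **(NL)** for the system (L) with $f_\pm=\mp\theta g(w_Z)$. System (S) has this form once $\mu^v$ is replaced by $1$ at the interior nodes. System (R) has this form with $b^v=S^v_{out}-\mu^v\Omega_vS^v_{in}$.

**Theorem 1.** *Let $Z(0)\in L^\infty$, and let $b$ be bounded on bounded intervals. Then (NL) has a unique solution on $[0,\infty)$ that is bounded on bounded intervals. If $\|b\|_{L^\infty(t_0,t_0+\tau)}\le B$, then*
$$\sup_{t_0\le t\le t_0+\tau}\|Z(t)\|_{L^\infty}\le3\|Z(t_0)\|_{L^\infty}+C_B\big(1+\|Z(t_0)\|^2\big), \tag{7}$$
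$$\|Z(t_0+\tau)\|_{L^\infty}\le C_B\big(1+\|Z(t_0)\|^2\big). \tag{8}$$

**Remark 1.** By (1), a junction can amplify the maximum norm by at most a factor $3$. Since (8) involves only the $L^2$-norm at time $t_0$, these factors do not accumulate.

**Proof.** Banach's fixed point theorem and (4) with $q=\infty$ give a unique local solution. It can be continued as long as it stays bounded. It therefore suffices to prove (7) and (8) on the interval of existence.

**Step 1 (Energy).** Let $|I|\le3T_0$ and $\|b\|_{L^\infty(I)}\le B$. Define
$$\mathcal D=4\int_I\!\int_G\theta|w_Z|^3,\qquad \mathcal P=c\sum_v\int_I\big(2|b^v|_v|Z^v_{in}|_v+|b^v|_v^2\big)\,dt.$$
By (1), the node term in (5) is at most $\mathcal P$ for every $\psi$. The energy identity, (4) with $q=1$ and Hölder's inequality give
$$\|Z(t_1)\|^2+\mathcal D\le\|Z(t_0)\|^2+\mathcal P,\qquad \mathcal P\le C_B\big(1+\|Z(t_0)\|+\mathcal D^{2/3}\big). \tag{9}$$
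By Young's inequality,
$$\sup_{t\in I}\|Z(t)\|^2+\mathcal D+\mathcal P\le C_B\big(1+\|Z(t_0)\|^2\big). \tag{10}$$

**Step 2 (One characteristic).** Let $|I|\le\tau$. Let $\Sigma$ be a segment of a $+$ characteristic in $I\times[0,L^e]$ that ends at $(t^*,x^*)$. Choose
$$\psi(x)=\max\{t_0,\;t^*-\operatorname{dist}(x,x^*)/c\},$$
where the distance is measured in the network. The segment has spatial length at most $c\tau$, and no route through another pipe is shorter than that. Hence $\Sigma$ lies in the graph of $\psi$, and $\psi'=1/c$ there. By (5),
$$2c(D^e)^2\int_\Sigma Z_-^2\,dt\le\|Z(t_0)\|^2+\mathcal P.$$
Thus $\nu^e\int_\Sigma Z_-^2\,dt\le H$, where $H=C_B(1+\|Z(t_0)\|^2)$.

We claim that $g(r-s)\ge r^2/2-s^2$ for $r\ge0$. Indeed, the difference of the two sides is $(r-2s)^2/2$ for $s\le r$, and $2rs-3r^2/2$ for $s>r$. Along almost every $\Sigma$ we have $\frac{d}{dt}Z_+=-\nu^eg(Z_+-Z_-)$. Since $g$ is odd, it follows that
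$$\frac{d}{dt}|Z_+|\le-\frac{\nu^e}{2}Z_+^2+\nu^eZ_-^2 .$$
Let $\Sigma$ start at time $s$, and put $\chi(t)=|Z_+(t)|-\nu^e\int_s^tZ_-^2$ along $\Sigma$. Then $\chi'\le-\frac{\nu^e}{2}\max\{\chi,0\}^2$, and so
$$|Z_+(t)|\le\min\Big\{|Z_+(s)|,\ \frac{2}{\nu^e(t-s)}\Big\}+H. \tag{11}$$
The same bound holds for $Z_-$ along its characteristics.

**Step 3 (Passing a node).** Follow a characteristic backwards from a time $t\in I$. It either reaches time $t_0$ inside its pipe or meets a node. In the second case, all characteristics that enter the node at that moment go back to time $t_0$ inside their own pipes. So (1) and the first bound in (11) give (7).

For $t=t_0+\tau$, either the segment after the node or all segments before it last at least $\tau/2$. The second bound in (11), applied to these segments, gives
$$\|Z(t_0+\tau)\|_{L^\infty}\le \frac{12}{\tau\min_e\nu^e}+4H+B.$$
This is (8). ∎

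## 4. Observability inequalities for a network

In this section $Z$ solves (L) on $I=[t_0,t_1]$ with $f_\pm=\mp F$. The data $Z(t_0)$, $F$ and $b$ are square integrable. We write $w=w_Z$ and $I_j=[t_0+jT_0,\,t_1-jT_0]$.

**Theorem 2.** *Assume (N), $b=0$ and $|I|=T_*$. Let $E_1\subset E$ contain an edge of every blind path, and put*
$$\mathcal O=\sum_{v\in V_d}\int_I|Z^v_{in}|_v^2\,dt+\sum_{e\in E_1}\int_I\!\int_0^{L^e}|w^e|^2\,dx\,dt.$$
*Then on the interval $I_{|E|}$, which has length $3T_0$, we have*
$$\int_{I_{|E|}}\|Z\|^2\,dt\le C\Big(\mathcal O+\|F\|_{L^2(I\times G)}^2\Big), \tag{12}$$
$$\int_{I_{|E|}}\|Z\|^2\,dt\le C\Big(\mathcal O+\|F\|^2_{L^{3/2}(I\times G)}+\int_I\!\int_G\big(\min\{F^2,|F|\}+|w|^3\big)\Big). \tag{13}$$

**Remark 2.** For quadratic friction, the dissipated energy does not control $F$ in $L^2$. It does control the friction terms in (13). This is what allows errors of arbitrary size.

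We use the Nečas inequality [15, Chapter I, Proposition 1.2]. It states that if $Q$ is a bounded rectangle and $p\in L^2(Q)$ has mean value $k$, then
$$\|p-k\|_{L^2(Q)}\le C_Q\|\nabla p\|_{H^{-1}(Q)}.$$
On $Q^e=I\times(0,L^e)$ we have
$$\partial_tp_Z=-c\,\partial_xw,\qquad c\,\partial_xp_Z=-\partial_tw-F.$$
Also $L^{3/2}(Q^e)\subset H^{-1}(Q^e)$, because $H^1_0(Q^e)\subset L^3(Q^e)$. Hence, for $|I|\in\{3T_0,T_*\}$, there is a number $k^e$ with
$$\|Z^e_\pm-k^e\|_{L^2(Q^e)}\le C\big(\|w^e\|_{L^2(Q^e)}+\|F^e\|_{L^{3/2}(Q^e)}\big). \tag{14}$$

Let $\Phi$ be one of the convex functions $|s|$, $s^2$ and
$$\Phi_*(s)=\begin{cases}s^2,&|s|\le1,\\2|s|-1,&|s|>1.\end{cases}$$
Each satisfies $\Phi(\lambda s)\le\max\{1,\lambda^2\}\Phi(s)$, and hence $\Phi(r+s)\le2\Phi(r)+2\Phi(s)$. For $k\in\mathbb R$ define
$$\mathcal H^e_j(x,k)=\int_{I_j}\Big(\Phi\big(Z^e_+(t,x)-k\big)+\Phi\big(Z^e_-(t,x)-k\big)\Big)\,dt.$$

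**Lemma 3.** *For all $x,x_0\in[0,L^e]$ and $k\in\mathbb R$,*
$$\mathcal H^e_{j+1}(x,k)\le C\Big(\mathcal H^e_j(x_0,k)+\int_{Q^e}\Phi(F^e)\Big).$$

**Proof.** For almost every $t\in I_{j+1}$,
$$Z^e_\pm(t,x)=Z^e_\pm\Big(t\pm\frac{x_0-x}{c},x_0\Big)+\frac1c\int_x^{x_0}F^e\Big(t\pm\frac{\xi-x}{c},\xi\Big)\,d\xi .$$
All times on the right lie in $I_j$. Subtract $k$, apply $\Phi$, use Jensen's inequality for the integral, and integrate over $t$. ∎

**Lemma 4.** *If (N) holds and $|I|=3T_0$, then*
$$\|Z\|_{L^2(I\times G)}\le C\big(\|w\|_{L^2(I\times G)}+\|F\|_{L^{3/2}(I\times G)}+\|b\|_{L^1(I)}\big).$$

**Proof.** Let $X$ denote the bracket on the right. Take $k^e$ from (14), and let $\Phi(s)=|s|$. By (14), each pipe has a point $x_0$ with $\mathcal H^e_0(x_0,k^e)\le CX$. Lemma 3 then gives $\mathcal H^e_1(x,k^e)\le CX$ at both ends of the pipe. We integrate the identity
$$k_v-\mu^v\Omega_vk_v=(k_v-Z^v_{out})-\mu^v\Omega_v(k_v-Z^v_{in})+b^v$$
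over $I_1$ and obtain $|k_v-\mu^v\Omega_vk_v|_v\le CX$ for all $v$. By (N), the linear map $k\mapsto(k_v-\mu^v\Omega_vk_v)_{v\in V}$ is injective on $\mathbb R^E$. Hence $|k|\le CX$, and (14) completes the proof. ∎

**Proof of Theorem 2.** Let $\Phi(s)=s^2$ or $\Phi=\Phi_*$. In both cases $\Phi(s)\le s^2$. Put
$$X=\mathcal O+\|F\|_{L^{3/2}(I\times G)}^2+\int_I\!\int_G\Phi(F).$$
We construct an enumeration $e_1,\dots,e_{|E|}$ of $E$ and numbers $k^{e_j}$ such that
$$\sup_x\mathcal H^{e_j}_j(x,k^{e_j})\le CX. \tag{15}$$

Suppose that $e_1,\dots,e_{j-1}$ have been found, and let $U\neq\emptyset$ be the set of remaining edges. One of the following three cases occurs. Otherwise, Lemma 2(a) would give a blind path disjoint from $E_1$.

*Case i): some $e\in U$ ends at a node $v\in V_d$.* Take $k^e=0$ and $x_0=x^e(v)$. Since $|Z^v_{out}|_v\le|Z^v_{in}|_v$, we have $\mathcal H^e_0(x_0,0)\le C\mathcal O$.

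*Case ii): some $e\in U$ belongs to $E_1$.* By (14) there are $k^e$ and $x_0$ with $\mathcal H^e_0(x_0,k^e)\le CX$.

*Case iii): some interior node $v\notin V_d$ meets exactly one edge $e\in U$.* By Lemma 1, the traces at $v$ satisfy
$$p_Z^e=\sum_{f\ne e}\lambda_fp_Z^f,\qquad w^e=\sum_{f\ne e}\lambda'_fw^f$$
with fixed coefficients. All edges $f$ in these sums have already been treated. Put $k^e=\sum_{f\ne e}\lambda_fk^f$ and $x_0=x^e(v)$. At $v$, the functions $Z^e_\pm-k^e$ are then fixed linear combinations of the functions $Z^f_\pm-k^f$. Hence $\mathcal H^e_{j-1}(x_0,k^e)\le CX$.

In each case we set $e_j=e$, and Lemma 3 gives (15).

Since $2w^e=(Z^e_+-k^e)-(Z^e_--k^e)$, we conclude that
$$\int_{I_{|E|}}\int_G\Phi(w)\le CX.$$
Now apply Lemma 4 on $I_{|E|}$. The choice $\Phi(s)=s^2$ gives (12). The choice $\Phi=\Phi_*$ gives (13), because $w^2\le\Phi_*(w)+|w|^3$ and $\Phi_*(F)\le2\min\{F^2,|F|\}$. ∎

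## 5. A bound for the state for all times

**Theorem 3.** *Let $y,z\in L^\infty$ and $u\in L^\infty(0,\infty)$. Then (S) and (R) have unique global solutions, and $S$ is bounded on $(0,\infty)\times G$. If (N) holds, then so is $R$. The bounds depend only on the network and on upper bounds for the $L^\infty$-norms of the data.*

**Proof.** First let $Z$ solve (NL) with $\|b\|_{L^\infty(0,\infty)}\le B$, and assume (N). Let $|I|=3T_0$ and $\mathcal L_i=\|Z(t_i)\|^2$. We use $\mathcal D$ and $\mathcal P$ from the proof of Theorem 1.

Suppose that $\mathcal L_1\ge\mathcal L_0-1$. Then (9) gives $\mathcal D\le1+\mathcal P$, and therefore
$$\mathcal D+\mathcal P\le C_B\big(1+\mathcal L_0^{1/2}\big).$$
On $I\times G$ we have $\|w_Z\|_{L^2}\le C\mathcal D^{1/3}$ and $\|\theta g(w_Z)\|_{L^{3/2}}\le C\mathcal D^{2/3}$. Moreover, $\mathcal L_1\le\|Z(t)\|^2+\mathcal P$ for all $t\in I$. Lemma 4 thus yields
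$$\mathcal L_0\le1+\mathcal L_1\le 1+\mathcal P+C_B\big(1+\mathcal D^{4/3}\big)\le C_B\big(1+\mathcal L_0^{2/3}\big).$$
Hence $\mathcal L_0\le C_B$, and by (10) also $\mathcal L_1\le C_B$.

It follows that $\mathcal L_1\le\max\{\mathcal L_0-1,C_B\}$ in all cases. Iteration and (10) show that $\|Z(t)\|$ is bounded on $[0,\infty)$. By (7) and (8), so is $\|Z(t)\|_{L^\infty}$.

We apply this to (S), whose parameters equal $1$ at the interior nodes. If $\mu^v\ne1$ at some boundary node, these parameters satisfy (N) by Lemma 2(b). Otherwise $b=0$, so $\|S(t)\|$ is nonincreasing and (7), (8) apply directly. In both cases $S$ is bounded, and by (4) so are its traces. Thus (R) has a bounded input $b$, and the claims for $R$ follow. ∎

## 6. Decay of the observer error on the network

By Theorem 3, the maximal velocity
$$M=\|w_S\|_{L^\infty((0,\infty)\times G)}$$
is finite. The next condition asks for recurrent flow somewhere on each blind path.

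> **(F)** There are $T_1\ge T_*$ and $m\in(0,\infty]$ such that each interval $[nT_1,(n+1)T_1]$, $n=0,1,\dots$, contains an interval $I$ of length $T_*$ with the following property. Every blind path has an edge $e$ with $|w^e_S|\ge m$ almost everywhere on $I\times(0,L^e)$.

The edges may depend on $n$. Between the intervals $I$, the flow may stop or reverse.

**Theorem 4.** *Let $y,z\in L^\infty$ and $u\in L^\infty(0,\infty)$ be of arbitrary size.*

*(a) If (N) holds, then*
$$\|\delta(t)\|\le\frac{C_M}{t}\qquad\text{for all }t\ge C_M\big(1+\|\delta(0)\|^{1/2}\big). \tag{16}$$
*If (N) fails, then for all $y$ and $u$ there is a $z$ for which $\delta$ is nonzero and independent of time.*

*(b) If (N) and (F) hold, then for all $t\ge0$*
$$\|\delta(t)\|\le\exp\big(1+2\|\delta(0)\|^{1/2}-\gamma t\big)\,\|\delta(0)\|,\qquad \gamma=\frac{\kappa}{T_1\,(1+M+1/m)}. \tag{17}$$

*(c) In the situation of (b), let $y,z\in H^1$ and $u\in W^{1,\infty}(0,\infty)$, and let the node conditions of (S) and (R) hold at $t=0$. Then for every $\gamma'\in(0,\gamma)$ and all $t\ge0$*
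$$\|\delta(t)\|_{H^1}\le Ke^{-\gamma't}\,\|\delta(0)\|_{H^1}. \tag{18}$$
*The constant $K$ depends only on the network, on $\gamma$ and $\gamma'$, and on upper bounds for $\|y\|_{H^1}$, $\|z\|_{H^1}$ and $\|u\|_{W^{1,\infty}}$.*

**Remark 3.** If there is no blind path, then (N) holds by Lemma 2, and (F) holds for every flow with $T_1=T_*$ and $m=\infty$. This includes the case of [9, Theorem 4], where every pipe ends in $V_d$. By the differential equation, (18) also bounds $\|\partial_t\delta(t)\|$, which is the quantity estimated there. The observability constant in [9] grows exponentially with the velocity bound, whereas $1/\gamma$ grows linearly with $M$.

**Remark 4.** Suppose that a single node is dissipative and that $\mu^v=1$ at all other interior nodes. Then (N) holds, so (16) is valid however many cycles the network has. If the flow satisfies (F), this single node already gives (17) and (18).

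**Proof of Theorem 4.** For an interval $I=[t_0,t_1]$ write $\mathcal L_i=\|\delta(t_i)\|^2$, $w=w_\delta$ and $F=aw$. The energy identity reads
$$\mathcal D:=\mathcal L_0-\mathcal L_1=4\int_I\!\int_Gaw^2+c\sum_{v\in V_d}\big(1-|\mu^v|^2\big)\int_I|\delta^v_{in}|_v^2\,dt. \tag{19}$$
In particular, $\|\delta\|$ is nonincreasing. In (a) and (b) we may assume that $\delta(t)\ne0$.

**Step 1 (The friction terms).** Let $|I|\le T_*$, and take all norms on $I\times G$. By (3),
$$\|w\|_{L^3}^3\le C\mathcal D,\qquad \|a\|_{L^3}\le C\big(M+\mathcal D^{1/3}\big).$$
Hölder's inequality for $F=a^{1/2}\cdot a^{1/2}w$ gives
$$\|F\|^2_{L^{3/2}}\le\|a\|_{L^3}\int_I\!\int_Gaw^2\le C\big(M\mathcal D+\mathcal D^{4/3}\big). \tag{20}$$
Where $|w|\le1$ we have $F^2\le\theta(2M+1)aw^2$. Where $|w|>1$ we have $|F|\le aw^2$. Therefore
$$\int_I\!\int_G\big(\min\{F^2,|F|\}+|w|^3\big)\le C(1+M)\mathcal D. \tag{21}$$
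We also note that, by concavity and convexity,
$$\mathcal L_0^{1/4}-\mathcal L_1^{1/4}\ge\tfrac14\mathcal L_0^{-3/4}\mathcal D,\qquad \mathcal L_1^{-1/2}-\mathcal L_0^{-1/2}\ge\tfrac12\mathcal L_0^{-3/2}\mathcal D. \tag{22}$$

**Step 2 (Proof of (a)).** Let $|I|=3T_0$. Lemma 4, the bound $\|w\|_{L^2}^2\le C\mathcal D^{2/3}$ and (20) give
$$\mathcal L_0=\mathcal D+\mathcal L_1\le\mathcal D+\frac1{3T_0}\int_I\|\delta\|^2\,dt\le C(1+M)\max\{\mathcal D^{2/3},\mathcal D^{4/3}\}.$$
Hence $\mathcal D\ge\kappa_M\min\{\mathcal L_0^{3/4},\mathcal L_0^{3/2}\}$. By (22), on each such interval either $\|\delta\|^{1/2}$ decreases by at least $\kappa_M/4$, or $\|\delta\|^{-1}$ increases by at least $\kappa_M/2$.

Among consecutive intervals, the first alternative occurs at most $4\|\delta(0)\|^{1/2}/\kappa_M$ times. Thus
$$\frac1{\|\delta(t)\|}\ge\frac{\kappa_M}{2}\Big(\frac{t}{3T_0}-1-\frac{4}{\kappa_M}\|\delta(0)\|^{1/2}\Big),$$
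which implies (16).

If (N) fails for some $k\ne0$, then $R=S+(k,k)$ solves (R) with $z=y+(k,k)$.

**Step 3 (Proof of (b)).** Put $\Lambda=1+M+1/m$. Let $I$ be one of the intervals from (F), and let $E_1$ be the set of pipes on which $|w_S|\ge m$ during $I$. By (3) and (19), we have $\mathcal O\le C(1+1/m)\mathcal D$. Inserting this, (20) and (21) into (13) gives
$$\mathcal L_0=\mathcal D+\mathcal L_1\le C\big(\Lambda\mathcal D+\mathcal D^{4/3}\big).$$
Hence, for every sufficiently small $\kappa\in(0,1]$,
$$\mathcal D\ge2\kappa\min\{\mathcal L_0^{3/4},\ \mathcal L_0/\Lambda\}.$$
By (22), the inequality $\mathcal D\ge2\kappa\mathcal L_0^{3/4}$ holds on at most $2\|\delta(0)\|^{1/2}/\kappa$ of the intervals. On each of the others, $\mathcal L_1\le e^{-2\kappa/\Lambda}\mathcal L_0$. At least $t/T_1-1$ of the intervals lie in $[0,t]$. Therefore
$$\|\delta(t)\|\le\exp\Big(-\frac\kappa\Lambda\Big[\frac t{T_1}-1-\frac2\kappa\|\delta(0)\|^{1/2}\Big]\Big)\|\delta(0)\|.$$
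Since $\kappa\le1\le\Lambda$, this gives (17).

**Step 4 (A linear estimate).** Let $\frac\theta2|w_S|\le\alpha\le2\theta M$, and let $Z$ solve (L) with $b=0$ and $f_\pm=\mp\alpha w_Z$. Then (19) holds with $Z$ and $\alpha$ in place of $\delta$ and $a$. On an interval from (F) we have
$$\|\alpha w_Z\|_{L^2}^2\le CM\mathcal D,\qquad \mathcal O\le C(1+1/m)\mathcal D.$$
So (12) gives $\mathcal L_0\le C\Lambda\mathcal D$. We fix $\kappa$ so small that Step 3 applies and that $\mathcal D\ge2\kappa\mathcal L_0/\Lambda$ holds here. An interval $[s,t]$ contains at least $(t-s)/T_1-2$ intervals from (F). Hence
$$\|Z(t)\|\le e^{2-\gamma(t-s)}\|Z(s)\|\qquad(0\le s\le t). \tag{23}$$

**Step 5 (Regularity).** Assume the hypotheses of (c), and let $K$ denote constants as described there. For $0<h\le1$ write $Z^h(t)=(Z(t+h)-Z(t))/h$.

Let $Z$ be $S$ or $\delta$. By compatibility, $Z-Z(0)$ solves a system of the form (L) with zero initial state, source $f_\pm\mp c\,\partial_xZ_\pm(0)$ and input $b-b(0)$. The functions $S$, $R$ and $a$ are bounded by Theorem 3. So (4) on $[0,h]$ gives
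$$\|S^h(0)\|\le K,\qquad\|\delta^h(0)\|\le K\|\delta(0)\|_{H^1}.$$

For $Z\in\{S,R\}$, the quotient $Z^h$ solves the linear system with source $\mp\alpha_Zw_Z^h$ and input $b^h$. Here
$$\alpha_Z=\theta\,\Gamma\big(w_Z(\cdot+h),w_Z\big)\in[0,K].$$
The input of $S^h$ is bounded by $K$. Applying (6) and (4) on consecutive intervals of length one, we obtain
$$\|S^h(t)\|+\|S^h_{in}\|_{L^2(t,t+1)}+\|S^h_{out}\|_{L^2(t,t+1)}\le K(1+t).$$
This bounds the input of $R^h$, and (6) gives $\|R^h(t)\|\le K(1+t)^2$.

These bounds do not depend on $h$. Thus $\delta$ is locally Lipschitz with values in $L^2$, and it is differentiable almost everywhere. The differential equation gives $\|\delta\|_{H^1}\le K(\|\partial_t\delta\|+\|\delta\|)$ almost everywhere. By lower semicontinuity, $\eta(t)=\|\delta(t)\|_{H^1}$ is finite for all $t$ and locally bounded. The inequality
$$\|Z\|_{L^\infty}^2\le C\|Z\|\,\|Z\|_{H^1} \tag{24}$$
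then shows that $\delta$ is continuous with values in $L^\infty$.

**Step 6 (Proof of (c)).** The quotient $\delta^h$ satisfies the node conditions of (Diff). Its source is
$$\mp\alpha_Sw^h_\delta\mp(\alpha_R-\alpha_S)w_R^h.$$
By (2), Step 4 applies with $\alpha=\alpha_S$, and
$$|\alpha_R-\alpha_S|\le\theta\big(|w_\delta|+|w_\delta(\cdot+h)|\big).$$
Duhamel's formula and (23) give
$$\|\delta^h(t)\|\le Ke^{-\gamma t}\eta(0)+K\int_0^te^{-\gamma(t-s)}(1+s)^2\big(\|\delta(s)\|_{L^\infty}+\|\delta(s+h)\|_{L^\infty}\big)\,ds.$$
We let $h\to0$ and use (17) and (24). This yields
$$\eta(t)\le Ke^{-\gamma t}\eta(0)+K\int_0^te^{-\gamma(t-s)}(1+s)^2\big(e^{-\gamma s}\eta(0)\,\eta(s)\big)^{1/2}\,ds$$
for almost every $t$, and then for all $t$ by lower semicontinuity.

For $T>0$, the number $\Theta=\sup_{t\le T}e^{\gamma't}\eta(t)$ is finite and satisfies
$$\Theta\le K\eta(0)+K\big(\eta(0)\Theta\big)^{1/2}\int_0^\infty(1+s)^2e^{-(\gamma-\gamma')s/2}\,ds.$$
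Hence $\Theta\le K\eta(0)$ with a constant independent of $T$. This proves (18). ∎

## 7. Optimality of the conditions and of the decay rates

We say that the observer *synchronizes exponentially along $S$* if for each $r>0$ there are $K,\gamma>0$ such that
$$\|\delta(t)\|\le Ke^{-\gamma t}\|\delta(0)\|\qquad\text{for all }t\ge0\text{ whenever }\|\delta(0)\|_{L^\infty}\le r.$$

Let $\mathbb T$ be the closure of $\{(\exp(-i\lambda L^e))_{e\in E}:\lambda\in\mathbb R\}$. We call a set $E_r\subset E$ **resonant** if there are $\zeta\in\mathbb T$ and a nonzero complex vector $A=(A^e_+,A^e_-)_{e\in E}$, vanishing outside $E_r$, such that the end values
$$Y^e_+(0)=A^e_+,\quad Y^e_+(L^e)=\zeta^eA^e_+,\quad Y^e_-(L^e)=A^e_-,\quad Y^e_-(0)=\zeta^eA^e_- \tag{25}$$
satisfy the node conditions of (Diff).

**Theorem 5.** *Let $E_r\subset E$, and let $S$ be a solution of (S) with bounded data.*

*(a) Assume (N). If $E_r$ is not resonant and $|w^e_S|\ge m>0$ on $(0,\infty)\times(0,L^e)$ for all $e\notin E_r$, then the observer synchronizes exponentially along $S$.*

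*(b) If $E_r$ is resonant and $w^e_S\equiv0$ for all $e\in E_r$, then for every $t\ge1$ there is a $z$ with*
$$\|\delta(0)\|_{L^\infty}\le1/t\qquad\text{and}\qquad\|\delta(t)\|\ge\kappa/t.$$

*(c) Every resonant set contains a blind path. Conversely, a blind path is resonant if its pipe lengths are rationally independent. It is resonant for all lengths if $\mu^v=1$ at its interior nodes and $\mu^v=-1$ at its boundary nodes.*

The velocity of a stationary solution is constant on each pipe. Theorems 4(a) and 5 therefore give the following dichotomy.

**Corollary 1.** *Assume (N), let $S$ be stationary, and put $E_r=\{e:w^e_S=0\}$. If $E_r$ is not resonant, the observer synchronizes exponentially along $S$. If $E_r$ is resonant, then*
$$\frac\kappa t\le\sup_{\|\delta(0)\|_{L^\infty}\le1}\|\delta(t)\|\le\frac{C_M}{t}\qquad(t\ge1).$$

If (N) fails, then $E$ is resonant, with $\zeta=(1,\dots,1)$ and $A_\pm=k$. Taking $E_r=E$ in Theorem 5, and $S=0$ in part (b), we obtain a second consequence.

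**Corollary 2.** *The observer synchronizes exponentially along every solution with bounded data if and only if $E$ is not resonant.*

**Remark 5.** By Theorem 5(c), "resonant" means "contains a blind path" for almost all pipe lengths. This holds for all lengths if $\mu^v>-1$ at the interior nodes and $\mu^v<1$ at the boundary nodes.

In general the two notions differ, as for the linear wave equation [1]. Consider a star with three pipes and $\mu^v=1$ at the centre. Let one pipe end at a dissipative node. Let the other two have lengths $L$ and $2L$ and end at nodes with $\mu^v=1$. These two pipes form a blind path.

By the proof of Theorem 5(c) below, a resonance would vanish on the first pipe and be nonzero on both others. By Lemma 1 it would have $p=0$ at the centre, which forces $(\zeta^e)^2=-1$ on both pipes. This is impossible, since one of the two numbers $\zeta^e$ is the square of the other.

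**Proof of Theorem 5.** (a) Put $\bar a=0$ on $E_r$ and $\bar a=\theta m/2$ elsewhere. By (3), $\bar a\le a$. The error system with $\bar a$ in place of $a$ defines a contraction semigroup on complex $L^2$. Its generator is
$$(\mathcal AZ)_\pm=\mp c\,\partial_xZ_\pm\mp\bar aw_Z,$$
defined on the $H^1$-functions that satisfy the node conditions.

By the Gearhart–Prüss theorem [13], a contraction semigroup on a Hilbert space is exponentially stable if the resolvent of its generator exists and is uniformly bounded on the imaginary axis. Suppose that this fails. Spectral points on the imaginary axis are approximate eigenvalues. So there are $\lambda_n\in\mathbb R$ and $Z_n$ with
$$\|Z_n\|=1,\qquad (ic\lambda_n-\mathcal A)Z_n\to0.$$
We take the real part of the scalar product with $Z_n$. This shows that $\bar aw_{Z_n}\to0$ in $L^2$, and that the traces of $Z_n$ at dissipative nodes tend to zero. Solving the ordinary differential equations, we find, uniformly in $x$,
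$$Z^e_{n,+}(x)=A^e_{n,+}\exp(-i\lambda_nx)+o(1),\qquad Z^e_{n,-}(x)=A^e_{n,-}\exp\big(-i\lambda_n(L^e-x)\big)+o(1).$$
Along a subsequence, $A_n\to A\ne0$ and $\exp(-i\lambda_nL^e)\to\zeta^e$. The values (25) then satisfy the node conditions. We may also assume that $\inf_n|\lambda_n|>0$ or that $\lambda_n\to0$.

In the first case, the functions $\exp(i\lambda_nx)$ and $\exp(-i\lambda_nx)$ are linearly independent in $L^2(0,L^e)$, uniformly in $n$. Indeed, their normalized scalar product has modulus $|\sin(\lambda_nL^e)/(\lambda_nL^e)|$, which stays away from $1$. For $e\notin E_r$ we have $w^e_{Z_n}\to0$, and hence $A^e=0$.

In the second case, $A$ is a state that is constant on each pipe and satisfies the node conditions. Its traces vanish at the dissipative nodes, and $w_A=0$ outside $E_r$. By Lemma 1, the state $(p_A,p_A)$ satisfies the node conditions as well. Condition (N) gives $p_A=0$, so again $A$ vanishes outside $E_r$.

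In both cases $E_r$ is resonant, which is a contradiction. Hence there is a $T>0$ with $\|\exp(T\mathcal A)\|\le1/2$.

We return to (Diff) by a comparison in the spirit of [10]. For $\|\delta(0)\|_{L^\infty}\le r$, Theorem 3 gives $a\le K$ with a constant $K$ independent of $z$. On an interval of length $T$, (19) implies $\|(a-\bar a)w_\delta\|_{L^2}^2\le K\mathcal D$. By Duhamel's formula,
$$\mathcal L_0=\mathcal D+\mathcal L_1\le\mathcal D+\Big(\tfrac12\mathcal L_0^{1/2}+C(TK\mathcal D)^{1/2}\Big)^2\le\tfrac12\mathcal L_0+K'\mathcal D.$$
Thus $\mathcal L_1\le(1-\frac1{2K'})\mathcal L_0$, and iteration proves (a).

(b) Normalize $\max|A^e_\pm|=1$, and let $0<\varepsilon\le1$. Since $\zeta\in\mathbb T$, there are real numbers $\lambda$ and $\lambda^e$ with $|\lambda-\lambda^e|\le\varepsilon$ and $\exp(-i\lambda^eL^e)=\zeta^e$. Define
$$\begin{aligned}Y^e_+(s,x)&=\operatorname{Re}\big[A^e_+\exp(ic\lambda s-i\lambda^ex)\big],\\ Y^e_-(s,x)&=\operatorname{Re}\big[A^e_-\exp(ic\lambda s-i\lambda^e(L^e-x))\big].\end{aligned}$$
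Then $Y$ satisfies the node conditions, and $|(\partial_s\pm c\partial_x)Y_\pm|\le c\varepsilon$. After replacing $A$ by $iA$ if necessary, we have at the given time $t$
$$\|Y(t)\|^2\ge\rho^2:=\tfrac12\min_e(D^e)^2L^e.$$

Take $z=y+\varepsilon Y(0)$ and put $X=\delta-\varepsilon Y$, so that $X(0)=0$. On each pipe, one of $w_S$ and $w_Y$ vanishes identically. Therefore
$$g(w_R)-g(w_S)=\Gamma(w_R,\,w_S+\varepsilon w_Y)\,w_X+g(\varepsilon w_Y).$$
So (6) applies to $X$ with $b=0$ and $\|\tilde f\|\le C\varepsilon^2$. It gives $\|X(t)\|\le C\varepsilon^2t$. The choice $\varepsilon=\min\{1,\rho/(2C)\}/t$ yields $\|\delta(t)\|\ge\rho\varepsilon/2$.

(c) Let $A$ and $\zeta$ define a resonance. Since $|\zeta^e|=1$, we have $\sum_v|Y^v_{out}|_v^2=\sum_v|Y^v_{in}|_v^2$. By (1), all traces at dissipative nodes vanish. Both traces at one end of a pipe $e$ vanish only if $A^e=0$. Lemmas 1 and 2(a) now show that the support of $A$ contains a blind path.

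Conversely, let $v_0,e_1,v_1,\dots,e_n,v_n$ be a blind path, with $v_n=v_0$ for a cycle. Reversing a pipe only exchanges its two components, so we may orient $e_j$ from $v_{j-1}$ to $v_j$. Put $r_j=\mu^{v_j}$ at boundary nodes and $r_j=-\mu^{v_j}$ at interior nodes. Choose $\zeta_j$ with $\zeta_j^2=r_{j-1}r_j$. For a cycle, the product $\prod_{j=1}^n(-r_j\zeta_j)$ has square $1$, and we choose the sign of $\zeta_1$ so that it equals $1$. Define
$$\beta_1=1,\qquad\beta_{j+1}=-r_j\zeta_j\beta_j,\qquad A^{e_j}_+=\frac{\beta_j}{(D^{e_j})^2},\qquad A^{e_j}_-=\frac{r_{j-1}}{\zeta_j}A^{e_j}_+,$$
and let $A=0$ on all other pipes. For a cycle we have $\beta_{n+1}=\beta_1$.

The values (25) satisfy $Y^{v_j}_{out}=r_jY^{v_j}_{in}$. At a boundary node this is the node condition. At an interior node $v_j$, the weighted sum of the incoming values is $\zeta_j\beta_j+r_j\beta_{j+1}=0$. So $\Omega_{v_j}Y_{in}^{v_j}=-Y_{in}^{v_j}$, and the node condition holds there too.

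It remains to extend $(\zeta_j)$ to a point of $\mathbb T$. If the lengths $L^{e_j}$ are rationally independent, Kronecker's theorem states that the points $(\exp(-i\lambda L^{e_j}))_j$, $\lambda\in\mathbb R$, are dense in the $n$-torus. The extension then exists by compactness. In the last case of (c), all $r_j$ equal $-1$, and we can take $\zeta=(1,\dots,1)$. ∎

Finally we examine the dependence of (17) on $M$ and on the initial error.

**Theorem 6.** *Let $S$ be stationary with maximal velocity $M$. For every $\ell>0$ there is a $z$ with $\|\delta(0)\|=\ell$ and*
$$\|\delta(t)\|\ge\ell/2\qquad\text{for }0\le t\le\kappa\max\{M,\ell^{1/2}\}.$$

**Remark 6.** Consequently, for no $\gamma>0$ can the term $\|\delta(0)\|^{1/2}$ in (17) be replaced by a term of smaller order at infinity. The order $1/M$ of $\gamma$ is optimal as well. Indeed, a single pipe with $\mu^v=0$ at both ends has the stationary states $w_S=M$, $p_S=-\theta M^2x/c$ for all $M$.

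**Proof.** Let $e$ be a pipe with $|w^e_S|=M$. Fix $\phi\in C_c^\infty(0,L^e)$ with $2\int_G\phi^2=1$, where $\phi=0$ on the other pipes. Take $\delta(0)=\ell(\phi,\phi)$. Since $\partial_tp_\delta=-c\,\partial_xw_\delta$, we have
$$\|\delta(t)\|\ge2\int_Gp_\delta(t)\,\phi=\ell+2c\int_0^t\!\int_Gw_\delta\,\phi'.$$
By (3) and (19), the integrals of $M|w_\delta^e|^2$ and of $|w^e_\delta|^3$ over $(0,\infty)\times(0,L^e)$ are at most $C\ell^2$. By Hölder's inequality, the last term above has modulus at most
$$C\min\big\{(t/M)^{1/2}\ell,\ (t\ell)^{2/3}\big\},$$
where the first entry is omitted if $M=0$. This is at most $\ell/2$ in the stated range of $t$. ∎

## 8. Conclusion

For the semilinear gas network model, the nodal observer converges for all bounded data exactly when (N) holds. Its error is then $O(1/t)$. If there is recurrent flow on every blind path, the error decays exponentially in $L^2$ and, for compatible regular data, in $H^1$. For stationary flows, resonance of the pipes at rest decides between exponential decay and the worst-case rate $1/t$.

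For a given time-dependent flow, condition (F) is only sufficient, and we do not give a characterization. The corresponding questions for the quasilinear Euler equations are not addressed here.
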